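\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\cB}{\mathcal B}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fm}[1]{\langle #1\rangle}
\newcommand{\tHH}{\widehat{HH}{}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}

\title[BV structure for symmetric Jacobian algebras]{On the Batalin--Vilkovisky structure for symmetric Jacobian algebras and algebras of quaternion type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

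\begin{abstract}
Let $A$ be a finite dimensional symmetric Jacobian algebra of a quiver with hyperpotential, over any field. We give closed formulas for the cup product and the Batalin--Vilkovisky operator on $HH^*(A)$ in all degrees. Up to derived equivalence, this covers every algebra of quaternion type. We evaluate the operator on a basis for a large class of weighted surface algebras of arbitrary genus. The class contains all local algebras of quaternion type and, up to derived equivalence, all blocks with generalized quaternion defect group.
\end{abstract}

\maketitle

\section*{Introduction}

The cup product and the Lie bracket make the Hochschild cohomology $HH^*(A)$ of an algebra into a Gerstenhaber algebra \cite{Ger}. When $A$ is symmetric, Tradler \cite{Tr} showed that the bracket is generated by a Batalin--Vilkovisky (BV) operator $\Delta$. This operator is defined on the bar resolution, so it is hard to evaluate even when a small resolution is known.

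Ivanov, Ivanov, Volkov and Zhou \cite{IIVZ} computed $\Delta$ for $kQ_8$ in characteristic two, starting from Generalov's description of the ring \cite{Gen}. In Erdmann's list \cite{Er}, $kQ_8$ is the member $R(2,0,0)$ of the family $R(m,c,d)$ of local algebras of quaternion type. Still in characteristic two, the computation was extended to $R(m,0,0)$ by A.~Ivanov \cite{Iv}, and to $R(m,0,d)$ with $m$ even by Generalov and Semenov \cite{GS,Se}. For group algebras there are also descriptions of $\Delta$ in terms of centralizers \cite{LZ,BKL}.

This paper treats all symmetric Jacobian algebras of hyperpotentials, in any characteristic. Proposition~\ref{cup} and Theorem~\ref{main} express the product and $\Delta$ in every degree through the defining relations. The representatives in Holm's derived classification of algebras of quaternion type \cite{Ho} are algebras of this kind \cite[\S8.1]{La2}, and $\Delta$ is a derived invariant when the symmetrising forms are matched \cite{AK}. So the formulas determine the BV algebra of every algebra of quaternion type.

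In Section~5 we evaluate $\Delta$ on a basis for weighted surface algebras and their socle deformations, under a lower bound (H) on the weights. This includes all $R(m,c,d)$ and all blocks with generalized quaternion defect group. Several features appear that cannot be seen in $kQ_8$. On $HH^2$ the operator is the intersection form of the surface, on $HH^4$ it is the exchange matrix of the quiver, and the periodicity class need not be central for the bracket. For the algebras of quaternion type that violate (H), listed in Section~4, Theorem~\ref{main} applies, but we do not give a table.

We use the comparison morphism into the bar resolution from \cite{IIVZ}. The morphism in the opposite direction is avoided by means of a trace formula and of Wang's BV structure on Tate--Hochschild cohomology \cite{Wa}.

\section{Hochschild (co)homology}

Let $k$ be a field, $Q$ a finite connected quiver with at least one arrow, and $F=kQ$. Paths are composed from left to right, and $|p|$ is the length of $p$. Let $A=F/I$, where $I$ lies in the arrow ideal and contains all long paths. We assume that the vertices $e_i$ and the arrows stay linearly independent in $A$. We use the normalized bar resolution relative to $kQ_0$, with the signs of \cite[\S1]{IIVZ}.

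Suppose that $A$ is symmetric, with symmetrising form $\fm{\cdot}:A\to k$. Cochains and chains are paired by $\fm{f,a_0[a_1|\cdots|a_n]}=\fm{a_0f(a_1,\dots,a_n)}$. The operator $\Delta$ is the transpose of Connes' operator
\[\fB(a_0[a_1|\cdots|a_n])=\sum_{i=0}^n(-1)^{in}[a_i|\cdots|a_n|a_0|\cdots|a_{i-1}],\]
and by \cite{Tr}
\begin{equation}\label{BV}
[a,b]=-(-1)^{(|a|-1)|b|}\big(\Delta(ab)-\Delta(a)b-(-1)^{|a|}a\Delta(b)\big).
\end{equation}
Any other symmetrising form is $\fm{u\,\cdot}$ for a central unit $u$, and its operator is $a\mapsto u^{-1}\Delta(ua)$. It therefore suffices to treat one form. After adding a combination of characters of simple modules, \emph{we assume that $\fm{e_i}=0$ for all $i$}.

For a derivation $\xi$ put $\iota_\xi(a_0[a_1|a_2|\cdots])=a_0\xi(a_1)[a_2|\cdots]$, and let $L_\xi$ be the natural action of $\xi$. Then $\fB\iota_\xi+\iota_\xi\fB=L_\xi$ on $HH_*(A)$ \cite{Ri}.

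Tate--Hochschild cohomology $\tHH^*$ agrees with $HH^*$ in positive degrees, and $\tHH^{-1-n}\subseteq HH_n$ for $n\ge0$. The form $\fm\cdot$ induces a functional $\int:\tHH^{-1}\to k$.

\begin{Thm}[{\cite[Theorem 6.17]{Wa}, \cite[\S6]{RW}; see also \cite[\S1.2]{LWZ}}]\label{Wang}
The ring $\tHH^*(A)$ is a BV algebra, and $HH^*(A)\to\tHH^*(A)$ is a morphism of BV algebras. The pairing $\int ab$ is perfect. Up to signs depending only on degrees, it is the pairing of cochains with chains, and $\Delta$ equals $\fB$ in negative degrees.
\end{Thm}

\begin{Lem}\label{adj}
If $|a|=n=-|b|\ge1$, then $\int\Delta(a)b=\epsilon_n\int a\Delta(b)$ with $\epsilon_n=\pm1$. For $n\le3$ we have $\epsilon_n=(-1)^n$.
\end{Lem}

\begin{proof}
By Theorem~\ref{Wang} the formula holds with signs independent of $A$ and $k$. We compute them for the graded algebra $\mathbb Q[x,y]/(x^2,y^2)$, with Euler derivation $E$. By \eqref{BV}, the operator $Na=\Delta(Ea)+E\Delta(a)$ acts in weight $w$ as $2-w$. Since $\int$ is supported in weight $4$, $N$ is skew-adjoint. If $|a_0|=n-1$, $\Delta a_0=0$ and $a=Ea_0$, then
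\[\textstyle\int\Delta(a)b=\int(Na_0)b=-\int a_0Nb=-\int a_0E\Delta b=(-1)^n\int a\Delta b.\]
For $n=1,2,3$ take $a_0$ to be $1$, $x\pa_x-y\pa_y$, and a nonzero class of weight $-2$, respectively. In each case $Na_0\ne0$.
\end{proof}

\section{The periodic resolution and the cup product}

For $w\in F$, the symbol $\sum_{w=u\be v}$ denotes summation over all occurrences of arrows $\be$ in the paths of $w$, with their coefficients. A family of elements $\ph_\al\in e_jFe_i$ or $e_jAe_i$, indexed by the arrows $\al:i\to j$, is written $\sum\ph_\al\,d\al$. We put $p\,dw=\sum_{w=u\be v}vpu\,d\be$.

Following Ladkani \cite{La1}, a family $\rho=\sum\rho_\al d\al$ in $F$ is a \emph{hyperpotential} if $\sum[\al,\rho_\al]=0$. Equivalently,
\begin{equation}\label{sym}
\text{the coefficient of $u\be v$ in $\rho_\al$ equals that of $v\al u$ in $\rho_\be$.}
\end{equation}
Each $dU$ with $U\in F$ is a hyperpotential. From now on, the symmetric algebra $A$ is the \emph{Jacobian algebra} of $\rho$, that is, the quotient of the completed path algebra by the closed ideal generated by the $\rho_\al$. Then the $\rho_\al$ generate $I/I^2$. Power series can always be truncated modulo $I^2$.

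Fix a basis $\cB$ of $A$ consisting of paths and containing the vertices and arrows. Let $\{b^\vee\}$ be the dual basis, and let $\sigma:A\to F$ be the linear section given by $\cB$.

Let $P_0=P_3=\bigoplus_iAe_i\ot e_iA$, and write $\tau=\sum e_i\ot e_i$. Let $P_1=\bigoplus_{\al:i\to j}Ae_i\ot e_jA$ and $P_2=\bigoplus_{\al:i\to j}Ae_j\ot e_iA$, with generators $\hat\al$ and $r_\al$. Put $P_{n+4}=P_n$ and
\[d_1\hat\al=[\al,\tau],\qquad d_2r_\al=\sum_{\rho_\al=u\be v}u\hat\be v,\qquad d_3\tau=\sum_\al[\al,r_\al],\qquad d_4\tau=\sum_{b\in\cB}b\tau b^\vee.\]
This is a projective bimodule resolution of $A$; compare \cite{ES1,HI,SI}. Indeed, $P_2\to P_1\to P_0\to A\to0$ is exact because $\ker d_1=I/I^2$. By \eqref{sym}, the exact functor $\mathrm{Hom}_{A^e}(-,A^e)$ turns this sequence into $0\to A\to P_3\to P_2\to P_1$. A \emph{lift} of $w\in I$ is a preimage of $w+I^2$ in $P_2$.

Let $Z$ be the centre of $A$, and $Z^{\rm pr}=\{\sum_bbab^\vee:a\in A\}$. The resolution gives the following descriptions.
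\begin{itemize}
\item $HH^0=Z$, and $HH^1$ consists of derivations $\xi$ killing the $e_i$, modulo inner ones.
\item $HH^2$ consists of the $\ph=\sum\ph_\al d\al$ with $\sum[\al,\ph_\al]=0$ in $A$, modulo the forms $p\,d\rho_\al$. We also regard $\ph$ as the bimodule map $I\to A$ with $\rho_\al\mapsto\ph_\al$.
\item $HH^3=\{a\in A/[A,A]:\fm{Z^{\rm pr}a}=0\}$.
\item $HH^4=z\,(Z/Z^{\rm pr})$, where the periodicity class $z$ is invertible in $\tHH^*$.
\end{itemize}
The letters $\zeta$, $\xi$, $\ph$ (or $\psi$) and $a$ will denote classes of degrees $0$, $1$, $2$ and $3$.

The contracting homotopy of the bar resolution gives a comparison morphism $\Phi$ out of $P_*$, as in \cite[\S2]{IIVZ}. Summing over $\rho_\al=u\be v$, we have $\Phi_1\hat\al=[\al]$ and
\[\Phi_2r_\al=\sum[u|\be]v,\qquad\Phi_3\tau=\sum_\al\sum[\al|u|\be]v,\qquad\Phi_4\tau=\sum_{b,\al}\sum[b|\al|u|\be]vb^\vee.\]
In particular $HH_3(A)=(Z/Z^{\rm pr})\,\omega$, where $\omega=\sum_\al\sum v[\al|u|\be]$. For classes of total degree three we put $(x,y)=\fm{xy,\omega}=\fm{xy}$. Up to a global sign this is the perfect pairing $\int z^{-1}xy$.

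\begin{Prop}\label{cup}
The ring $HH^*(A)$ is a graded commutative $Z[z]$-algebra in which
\begin{align*}
\xi\xi'&=\sum_\al\sum_{\rho_\al=u\be v}\xi(u)\xi'(\be)v\,d\al,&\xi\ph&=\sum_\al\xi(\al)\ph_\al,\\
\xi a&=z\sum_b\xi(b)ab^\vee,&\ph\psi&=z\sum_{b,\al}\ph\big(b\al-\sigma(b\al)\big)\psi_\al b^\vee.
\end{align*}
The remaining products are given by $(z^{-1}\ph a,\psi)=\fm{(z^{-1}\ph\psi)a}$ and $(\xi,z^{-1}aa')=\fm{(z^{-1}\xi a)a'}$.
\end{Prop}

\begin{proof}
The bar cocycle
\begin{equation}\label{bar2}
f(x,y)=\ph\big(\sigma(x)\sigma(y)-\sigma(xy)\big)
\end{equation}
satisfies $f\Phi_2=\ph$, since the sum telescopes. The first four formulas follow by evaluating cup products on $\Phi$. The last two express associativity.
\end{proof}

\section{BV-structure for symmetric Jacobian algebras}

In degree one, the definition of $\Delta$ gives $\Delta\xi=\dv\xi:=\sum_b\fm{\xi(b)}b^\vee$. Thus $\fm{a\dv\xi}=\fm{\xi(a)}=(\xi,da)$.

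For $\psi\in HH^2$, choose representatives of the $\psi_\al$ in $F$ and write $\sum_\al[\psi_\al,\al]=\sum u\rho_\be v$ modulo $I^2$. Let $\pi\psi$ send each arrow $\be$ to the sum of the corresponding products $vu$.

\begin{Lem}\label{deg2}
This defines a map $\pi:HH^2\to HH^1$, and $(\Delta\ph,\psi)=(\pi\psi,\ph)$.
\end{Lem}

\begin{proof}
With $f$ as in \eqref{bar2},
\[(\Delta\ph,\psi)=\sum_\al\fm{f(\psi_\al,\al)-f(\al,\psi_\al)}=\Big\langle\ph\Big(\sum_\al[\sigma\psi_\al,\al]\Big)\Big\rangle=\sum\fm{vu\,\ph_\be}.\]
The third expression does not change if other representatives are used. The identity holds for all cocycles $\ph$, including coboundaries. By duality, $\pi\psi$ is a cocycle whose class depends only on the class of $\psi$.
\end{proof}

\begin{Lem}\label{closed}
$\fB\omega=0$ in $HH_4(A)$.
\end{Lem}

\begin{proof}
The formula for $\omega$ defines a chain $\tilde\omega$ over $F$. Put $S(w)=\sum_{w=u\be v}v[u|\be]$. The boundary of $v[\al|u|\be]$ is
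\[v\al[u|\be]-v[\al u|\be]+v[\al|u\be]-\be v[\al|u].\]
The first two terms sum to $S(\sum[\rho_\al,\al])-\sum[\rho_\al|\al]=-\sum[\rho_\al|\al]$. The last two telescope to $\sum[\al|\rho_\al]$. So the boundary of $\tilde\omega$ is $-\fB(\sum\rho_\al[\al])$, and $\fB\tilde\omega$ is a cycle. It is a boundary because $HH_4(F)=0$.
\end{proof}

Define $\lambda:HH^1\to Z/Z^{\rm pr}$ by $L_\xi\omega=\lambda(\xi)\omega$. Lemma~\ref{closed} gives
\begin{equation}\label{deg3}
(\xi,\Delta a)=\fm{a,\fB\iota_\xi\omega}=\fm{\lambda(\xi)a}.
\end{equation}
To compute $\lambda$ we use the following map $T:P_2\to A$, which takes the place of the homotopy $t_2$ in \cite{IIVZ}:
\[T(ur_\be v)=\sum_{p\be p'\in\cB}\fm{up'}\,p\,v\,(p\be p')^\vee.\]
For a hyperpotential $\rho'$ with entries in $I$, choose lifts $r'_\al$ of the entries and set
\[\cl(\rho')=T\Big(\sum_\al[\al,r'_\al]\Big)\bmod Z^{\rm pr}.\]
We write $U\equiv U'$ if $U-U'\in I^2+[F,F]$.

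\begin{Lem}\label{lambda}
{\rm(a)} The element $\cl(\rho')$ lies in $Z/Z^{\rm pr}$ and does not depend on the lifts or on $\cB$. We have $\cl(\rho)=1$, and $\cl(dU)=0$ if $U\equiv0$.

{\rm(b)} Let $\xi$ be a derivation of $F$ killing the $e_i$, and put $U_\xi=\sum\xi(\al)\rho_\al$. Then $\xi$ preserves $I$ if and only if $dU_\xi$ has entries in $I$. In that case $\lambda(\xi)=\cl(dU_\xi)$.
\end{Lem}

\begin{proof}
(a) For $c\in e_jAe_i$ and $c'\in e_iAe_j$, telescoping along each $b\in\cB$ gives
\[Td_3(c\tau c')=\sum_b\big(\fm{cb}c'-\fm cbc'\big)b^\vee=c'c\bmod Z^{\rm pr}.\]
The element $X=\sum[\al,r'_\al]$ lies in $\ker d_2$, so $X=d_3Y$ for some $Y\in\bigoplus e_jP_3e_j$. Since $X$ vanishes in $A\ot_{A^e}P_2$, the image of $Y$ in $A\ot_{A^e}P_3$ is a cycle. By the displayed formula its class is $\cl(\rho')\omega$. Changing the lifts changes $Y$ by commutators, which does not affect this class.

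Clearly $\cl(\rho)=Td_3\tau=1$. Suppose that $w,w'\in I$ have lifts $r,r'$, and use these to lift $d(ww')=w'dw+w\,dw'$. Then $X$ telescopes to $[w,r']+[w',r]=0$.

(b) By \eqref{sym},
\[(dU_\xi)_\al=\xi(\rho_\al)+\sum_\be\sum_{\xi(\be)=u\al v}v\rho_\be u,\]
which proves the first claim. The operator $L_\xi$ can be computed from any chain endomorphism $\xi_*$ of $P_*$ that lifts $\xi$ and satisfies the Leibniz rule, since such lifts are unique up to bimodule homotopy; see \cite{SA}. We may take $\xi_2(r_\al)$ to be a lift of $\xi(\rho_\al)$. The displayed formula then provides lifts for $dU_\xi$, and for these
\[X=\sum[\al,\xi_2r_\al]+\sum[\xi(\be),r_\be]=\xi_2d_3\tau=d_3\xi_3\tau.\]
So we can take $Y=\xi_3\tau$, whose class is $L_\xi\omega$.
\end{proof}

For $\zeta\in Z$ put $\chi(\zeta)=\sum_{\al:i\to j}\big(\fm{\zeta e_j}e_i-\fm{\zeta e_i}e_j\big)$.

\begin{Lem}\label{deg4}
$\Delta(z)=0$ and $\Delta(z\zeta)=\chi(\zeta)$.
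\end{Lem}

\begin{proof}
On the bar resolution, inserting $\zeta$ with alternating signs is a null-homotopy of the map $m\mapsto\zeta m-m\zeta$. Its composite with $z$ is $[z,\zeta]$, by the definition of the bracket. Null-homotopies are unique up to homotopy, so $[z,\zeta]=zh_3$ for any null-homotopy $h$ of the same map on $P_*$.

For an endomorphism of a sum of bimodules $Ae_i\ot e_jA$ with diagonal entries $\sum u\ot v$, put $\tr=\sum u\fm v\in A/[A,A]$. This is a trace function. The alternating sum of the traces of $dh+hd$ on $P_0,\dots,P_3$ is therefore
\[-\tr(d_4h_3)=-[z,\zeta]\sum_bb\fm{b^\vee}=-[z,\zeta].\]
On the other hand, $m\mapsto\zeta m-m\zeta$ has trace $-e_i\fm{\zeta e_j}$ on $Ae_i\ot e_jA$, so the same sum equals $\chi(\zeta)$. By \eqref{BV}, $\Delta(z\zeta)=\chi(\zeta)+\zeta\Delta z$.

Now pair with $\omega$. Lemma~\ref{closed} and $\fm{\chi(\zeta)}=0$ give $\fm{\zeta\Delta z}=0$ for all $\zeta$. Hence $\Delta z=0$.
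\end{proof}

Define the transposes of $\pi$ and $\lambda$ by $(\pi^t\ph,\psi)=(\pi\psi,\ph)$ and $(\xi,\lambda^ta)=\fm{\lambda(\xi)a}$.

\begin{Thm}\label{main}
Let $A$ be a finite dimensional symmetric Jacobian algebra of a hyperpotential over any field. For $n\ge0$ and classes $\zeta,\xi,\ph,a$ of degrees $0,1,2,3$,
\begin{align*}
\Delta(z^n\zeta)&=n\,z^{n-1}\chi(\zeta),&\Delta(z^n\xi)&=z^n\big((n+1)\dv\xi+n\,\lambda(\xi)\big),\\
\Delta(z^n\ph)&=z^n\big((n+1)\pi^t\ph-n\,\pi\ph\big),&\Delta(z^na)&=z^n\big((n+1)\lambda^ta+n\,da\big),
\end{align*}
where $\lambda(\xi)=\cl(dU_\xi)$. Together with Proposition~\ref{cup}, this determines the BV algebra $HH^*(A)$.
\end{Thm}

\begin{proof}
The formula $\Delta\xi=\dv\xi$ holds in $Z$ by definition. For the rest we may work in $\tHH^*$. By Lemmas~\ref{adj} and \ref{deg4}, $\int z\zeta\,\Delta(z^{-1})=\pm\fm{\chi(\zeta)}=0$ for all $\zeta$. So $\Delta(z^{-1})=0$.

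Since $\Delta$ has order two and $\Delta z=0$, every $y$ satisfies
\[\Delta(z^2y)=\Delta(z^2)y+2z\Delta(zy)-z^2\Delta y.\]
Taking $y=z^{-1}$ gives $\Delta(z^2)=0$. Consequently $z^{-n}\Delta(z^ny)$ is an affine function of $n\in\mathbb Z$.

For $y=\zeta$ we know its values at $n=0$ and $n=1$. For $y=\xi,\ph,a$, its values at $n=0$ are $\dv\xi$, $\pi^t\ph$, $\lambda^ta$, by Lemma~\ref{deg2} and \eqref{deg3}. If $|y|+|y'|=4$, Lemma~\ref{adj} gives $(y',z\Delta(z^{-1}y))=(-1)^{|y|}(\Delta y',y)$. So the values at $n=-1$ are $-\lambda(\xi)$, $\pi\ph$, $-da$. The formulas follow.
\end{proof}

\begin{Cor}\label{bracket}
The Gerstenhaber bracket is given by \eqref{BV}, Proposition~\ref{cup} and Theorem~\ref{main}. In particular $[z,z]=0$ and
\[[z,\zeta]=-\chi(\zeta),\quad[z,\xi]=z(\dv\xi+\lambda(\xi)),\quad[z,\ph]=z(\pi-\pi^t)\ph,\quad[z,a]=z(\lambda^ta+da).\]
\end{Cor}

\section{Weighted surface algebras}

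These algebras are due to Erdmann and Skowro\'nski \cite{ES2} and to Ladkani \cite{La2}. Suppose that two arrows start and two arrows end at each vertex, and let $\bar\al$ be the other arrow with the same source as $\al$. Let $f$ be a permutation of the arrows such that $f^3=1$ and $f\al$ starts where $\al$ ends. Put $g\al=\overline{f\al}$. Gluing discs along the cycles of $f$ and $g$ gives a closed oriented surface. A \emph{border loop} is an arrow fixed by $f$; the letter $x$ always denotes one.

For each $g$-orbit $O$, of size $n_O$, choose $m_O\ge1$ and $c_O\in k^\times$. For $\al\in O$ put $q_\al=m_On_O$ and $C_\al=\al\,g\al\cdots g^{n_O-1}\al$, and define $\al^*$ by $\al\al^*=c_OC_\al^{m_O}$. Choose scalars $\ka_\al$, equal to zero unless $\al$ is a border loop and $\operatorname{char}k=2$. Let $A$ be the Jacobian algebra of the hyperpotential
\[\rho_\al=f\al\,f^2\al-\al^*-\ka_\al\al^3.\]
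We assume
\begin{equation}\tag{H}
q_\al\ge4\text{ for every arrow, and, if }|Q_0|>1,\ q_{\bar\al}\ge6\text{ for every loop }\al.
\end{equation}
Outside characteristic two, a parameter $\ka_x$ could be removed by replacing $x$ with $x-\ka_xx^2/2$. We omit the index of $q$, $m$, $c$ when the orbit is clear.

Over an algebraically closed field, Holm's representatives have the following values of $q$.
\begin{itemize}
\item The local algebras $R(m,\ka_x,\ka_y)$, with $m\ge2$, have $q=2m$.
\item The algebras $Q(2\mathcal B)_1^{m_1,m_2}$ have $q=3m_1,\,m_2$.
\item The algebras $Q(3\mathcal K)^{m_1,m_2,m_3}$ have $q=2m_1,\,2m_2,\,2m_3$. The family $Q(3\mathcal A)_1^{2,2}$ corresponds to the weights $(2,2,1)$.
\end{itemize}
So (H) fails only when some $m_i=1$, or when $m_2=3$ in the second family. Blocks with generalized quaternion defect group have even weights and satisfy (H) \cite{Er,Ho}. We call the local case with $m=2$ \emph{minimal}.

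A \emph{break} in a path is a pair of consecutive arrows $\de,f\de$. A \emph{$g$-path} is a path without breaks, and a \emph{zigzag} is a path of length three with exactly one break. With $\nu_\de=(1-\ka_\de\de)^{-1}$ we have
\begin{gather}
\de\,f\de=\nu_\de\big(\rho_{f^2\de}+(f^2\de)^*\big)=\big(\rho_{f^2\de}+(f^2\de)^*\big)\nu_\de,\label{push}\\
\al\al^*-\bar\al\bar\al^*=\rho_{f^2\al}\,f^2\al-\al\rho_\al.\label{soc}
\end{gather}
Note that $(f^2\de)^*$ neither begins with $\de$ nor ends with $f\de$. The next lemma is known \cite{ES2,La2}; we include a proof in order to fix the form.

\begin{Lem}\label{basis}
Zigzags, paths of length at least four with a break, and $g$-paths longer than $q$ vanish in $A$. The element $s_i=\al\al^*=\al\,f\al\,f^2\al$ depends only on the source $i$ of $\al$.

The $g$-paths of length less than $q$, together with one $C_\al^m$ at each vertex, form a basis $\cB$. There is a symmetrising form with $\fm{s_i}=1$ that vanishes on the shorter basis paths. For it, $b^\vee$ is the multiple of a $g$-path that completes $b$ to $\al\al^*$, except that $(x^*)^\vee=x-\ka_xx^*$.
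\end{Lem}

\begin{proof}
Formula \eqref{push} rewrites a zigzag, or $\de\,f\de\,f^2\de\,\de$, in terms of longer paths containing zigzags. So these lie in the closed ideal of relations. By \eqref{soc}, $\al\al^*\al=\bar\al\bar\al^*\al=0$. Hence $\cB$ spans $A$.

Define $\fm\cdot$ on paths by $\fm{\al\al^*}=\fm{\al\,f\al\,f^2\al}=1$, $\fm{x^2}=\ka_x$, and zero otherwise. This functional is invariant under rotation and kills every $\rho_\al w$, so it descends to $A$. The stated elements $b^\vee$ are dual to $\cB$, which proves independence and nondegeneracy.
\end{proof}

A loop $\eta$ that is not a border loop is fixed by $g$. For such a loop put $\ga=f\eta$ and $\be=f^2\eta$. Then $\be^*=\ga K$ and $\ga^*=K\be$, where $K$ is a multiple of a $g$-path of length $q_\ga-2$.

If $m_O\ge2$, put $\zeta_O=\eta+K$ when $O=\{\eta\}$, and $\zeta_O=\sum_{\al\in O}C_\al$ otherwise. For $1\le j<m_O$ and any $\al\in O$, put $h_{O,j}=c_OC_\al^j$ and $\ph_{O,j}=c_OC_\al^{j-1}dC_\al$. The $s_i$ have a common class $s$ in $A/[A,A]$.

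\begin{Lem}\label{centre}
The elements $e_i,\ s,\ h_{O,j},\ x$ form a basis of $A/[A,A]$. The dual basis of $Z$ is $s_i,\ 1,\ \zeta_O^{m_O-j},\ x^*$. If $(C_{ij})$ is the Cartan matrix, then $Z^{\rm pr}$ is spanned by the elements $\sum_jC_{ij}s_j$. So $HH^3$ is spanned by $s$, the $h_{O,j}$, the $x$, and the $e=\sum y_ie_i$ with $Cy=0$.
\end{Lem}

\begin{proof}
Consider a closed $g$-path whose ends meet in a break. If it has length at least three, one of its rotations vanishes. If it has length two, \eqref{push} turns its rotation into a longer closed $g$-path. If it has length one, it is a border loop. So the first list spans.

By Lemma~\ref{basis} and the relations $\be\eta=K\be$, $\eta\ga=\ga K$, the elements of the second list are central and dual to those of the first. Finally, $\fm{\sum bab^\vee a'}$ is the trace of $u\mapsto a'ua$. This is $C_{ij}$ on a pair of vertices, and zero if $a$ or $a'$ lies in the radical.
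\end{proof}

For a $1$-cycle $\mu=\sum\mu_\al\al\in Z_1(Q,k)$ put $[\mu]=\sum\mu_\al\al^*d\al$. We identify an orbit $O$ with the sum of its arrows.

\begin{Lem}\label{span}
$HH^2$ is spanned by the classes $[\mu]$, $\ph_{O,j}$, $dx$, $x\,dx$ and $x^3dx$. They satisfy
\[[\al+f\al+f^2\al]-\ka_\al\al^3d\al=m_O[O]=ds,\qquad2x^3dx=0,\qquad2x\,dx=\ka_x\,ds.\]
\end{Lem}

\begin{proof}
We work with $2$-cochains modulo coboundaries, so that $p\,dw$ depends only on the image of $w$ in $A$. Let $W$ be the span of the following forms:
\begin{enumerate}
\item[(I)] $p\,d\al$, where $p\al=C_{g\al}^j$ and $1\le j\le m$;
\item[(II)] $dx$, $x\,dx$ and $x^3dx$;
\item[(III)] $p\,d\al$, where $p\al$ is a closed $g$-path whose ends meet in a break and $2\le|p\al|<q$.
\end{enumerate}
Then $dA\subseteq W$ by Lemma~\ref{centre}. Forms with coefficients in the socle also lie in $W$, since for a loop $\eta=g\eta$ we have $\eta\ga\be\,d\eta=\eta\ga\,d(\be\eta)=\eta\ga\,d(K\be)=0$.

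We claim that $p\,d\al\in W$ for all $p\in\cB$. The only remaining case is $p=u\de$ and $\al=f\de$, with $|p|<q$. Here $p\,d\al=u\,d(\de\al)-\al u\,d\de$, and this lies in $W$ if $u$ is trivial. Otherwise
\[p\,d\al=u\,d\big((f^2\de)^*\big)+\ka_\de\,\de u\de\,d\de-\al u\,d\de.\]
If $\al u$ has a break, then $|u|\ge2$, and the last two terms vanish. The coefficients of the first term have length at least $q_{\bar\de}$, so they lie in the socle. If $\al u$ is a $g$-path, the last term has type (III), and the middle term falls under the cases already treated. The coefficients of the first term then have a break and length at least three, so again they lie in the socle. This proves the claim.

For a form of type (III), the term $\al p$ in $[p,\al]$ is zero if $|p|\ge2$, and is a multiple of a longer $g$-path if $|p|=1$. Hence no such form occurs in a cocycle. On forms of type (I), the cocycle condition gives exactly the $\ph_{O,j}$ and the $[\mu]$. The relations come from expanding $\al\,d\rho_\al$, $d(\al\al^*)$, $x^*d\rho_x$ and $d\rho_x$, using $x^*\in[A,A]$.
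\end{proof}

The next two lemmas will remove most terms from the computation of $\lambda$.

\begin{Lem}\label{lifts}
{\rm(a)} Let $p\de$ and $f\de\,p'$ be $g$-paths with $|p|,|p'|\ge1$ and $|p|+|p'|\ge4$. Then $p\,\de\,f\de\,p'$ has the lift $p\,r_{f^2\de}\nu_\de p'$ if $|p'|\ge2$, and the lift $p\,\nu_\de r_{f^2\de}p'$ if $|p|\ge2$.

{\rm(b)} A closed path $U$, read cyclically, satisfies $U\equiv0$ in each of two cases: it has exactly two breaks, cutting it into pieces of length at least two, and $|U|\ge6$; or it has exactly one break and $|U|\ge q+3$.
\end{Lem}

\begin{proof}
(a) By symmetry assume $|p'|\ge2$. By \eqref{push} we need $p(f^2\de)^*\de^jp'\in I^2$, where $j>0$ occurs only for border loops. For $j\ne1$ this path contains two disjoint zigzags. For $j=1$ it contains a zigzag followed by a $g$-path longer than $q$.

(b) In the first case there are two disjoint zigzags. In the second case, rotate $U$ to $w\,\de\,f\de$, where $w\in I$. Then $U\equiv w(f^2\de)^*\nu_\de$. The term $w(f^2\de)^*\de^j$ falls under the first case if $j=0$. If $j\ge1$, it contains a zigzag and a disjoint $g$-path longer than $q$.
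\end{proof}

\begin{Lem}\label{Tzero}
$T(ur_\be v)=0$ in each of the following cases.

{\rm(a)} The path $u$ is trivial, or it is a $g$-path of length less than $q$ that does not end in $\be$ and is not a loop $x$ with $\ka_x\ne0$.

{\rm(b)} The paths $u,v$ are nontrivial, all their arrows lie in one orbit, and $|u|+|v|\ge q+2$.
\end{Lem}

\begin{proof}
Consider a term with $\fm{up'}\ne0$ and $p\be p'\in\cB$.

(a) Here $up'$ must be a $g$-path of length $q$. Since $\be p'\in\cB$, the path $u$ is nontrivial and ends in $\be$, a contradiction.

(b) We have $|u|+|p'|\le q$, so $|v|\ge|p'|+2$. The paths in $pv(p\be p')^\vee$ are therefore longer than $q_\be$. They contain an arrow from the orbit of $\be$: this is clear unless $|p'|=q_\be-1$, and in that case $up'$ is a $g$-path, so $u$, $v$ and $\be$ share an orbit. Hence these paths vanish.
\end{proof}

\section{BV-structure for weighted surface algebras}

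Until Proposition~\ref{Q8} we exclude the minimal case in characteristic two. Write $p\pa_\al$ for the derivation sending $\al$ to $p$ and the other arrows to zero. We consider the following derivations of $F$.
\begin{itemize}
\item $\theta_{O,j}=C_\al^j\al\,\pa_\al$ for $1\le j<m_O$ and one fixed $\al\in O$. For $O=\{\eta\}$ and $j=1$ we use $\theta_{O,1}=\eta^2\pa_\eta+(m_O-1)\be\eta\,\pa_\be$ instead.
\item $s\pa_x:=xx^*\pa_x$ and, in characteristic two, $x^*\pa_x$.
\item $E=\sum w_\al\al\pa_\al+\sum\varepsilon_xD_x$. Here $D_x=\pa_x+H(1+\ka_\de\de)\pa_\de$, where $x^*=(gx)H(g^{-1}x)$ and $\de=fgx$.
\end{itemize}
In the last item, $\varepsilon_\al=0$ unless $\al$ is a border loop and $\operatorname{char}k=2$. We require that for some $\ell\in k$, and all $\al$ and $O$,
\begin{equation}\label{L}
w_\al+w_{f\al}+w_{f^2\al}+\ka_\al\varepsilon_\al=\ell,\qquad m_O\sum_{\be\in O}w_\be=\ell,\qquad\ka_\al\ell=0.
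\end{equation}
Let $\mathcal L$ be the space of solutions $(w,\varepsilon,\ell)$, modulo those $(w,0,0)$ in which $w$ is a coboundary on $Q$.

In the next three lemmas we show each time that $dU_\xi$ has entries in $I$. By Lemma~\ref{lambda}, this also proves that these derivations descend to $A$.

\begin{Lem}\label{lE}
$\lambda(E)=\ell$.
\end{Lem}

\begin{proof}
In characteristic two, $H\rho_\de\equiv x^*+H\de^*+\ka_\de H\de^3$. If $\ka_\de\ne0$, then $H\de\rho_\de=H\de^3+H\de\de^*+\ka_\de H\de^4$. Since $q_x\ge6$, Lemma~\ref{lifts}(b) applies to $H\de^*$ and $H\de\de^*$, while $H\de^4$, read cyclically, contains two disjoint zigzags. So $U_{D_x}\equiv x^2+\ka_xx^3$, whose differential is $\ka_xx^2dx$.

The diagonal part of $E$ multiplies each cyclic word of $\rho$ by its total weight. By \eqref{L}, $dU_E=\ell\rho$ modulo $d(I^2)$.
\end{proof}

\begin{Lem}\label{ltheta}
If $jn_O\ge2$, then $\lambda(\theta_{O,j})=(m_O+j)\zeta_O^j$.
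\end{Lem}

\begin{proof}
Up to rotation, $C_\al^j\al\rho_\al=C_{g\al}^j\,f\al\,\big(\rho_{f\al}+(f\al)^*\big)-cC_\al^{m+j}$. The first summand is $\equiv0$, by Lemma~\ref{lifts}(b) and because $C_{g\al}^jf\al\in I$. Also $d(cC_\al^{m+j})=(m+j)\rho'$, where $\rho'=\sum_{\al\in O}\al^*C_\al^j\,d\al$. It remains to show that $\cl(\rho')=-\zeta_O^j$.

Put $\de=g\al$ and write $C_\al^j=\al C'_\al$. By \eqref{soc},
\[\al^*C_\al^j=(f\al\,\rho_{f\al}-\rho_\al\al)C'_\al+(f^2\de)^*f^2\de\,C'_\al.\]
The path $C'_\al$ begins with $\de$. Apply \eqref{push} to $f^2\de\,\de$, and then Lemma~\ref{lifts}(a) to $(f^2\de)^*(f\de)^*$. This lifts the last summand to a sum of terms $pr_\be v$, where $p$ is an initial subpath of $(f^2\de)^*$ of length at least two that does not end in $\be$. As $p$ begins with $f\al$, we have $\al p=0$. So $T[\al,pr_\be v]=0$ by Lemma~\ref{Tzero}(a).

The other summands give
\[\sum_{\al\in O}\big[\al,(f\al\,r_{f\al}-r_\al\al)C'_\al\big]=-d_3(\tau)\zeta_O^j+\sum_{\al\in O}\big((f^2\al)^*+\ka_\al\al^3\big)r_{f\al}C'_\al.\]
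Lemma~\ref{Tzero}(a) removes the terms containing $(f^2\al)^*$. Finally, $T(x^3r_xC'_x)=\sum_{px\in\cB}pC'_x(px)^\vee=0$, because each path in this sum has a break and length at least four.
\end{proof}

For a border loop $x$ in the orbit $O$, put $\Sigma_x=m_O\sum_{\al\in O}\al\al^*\in Z$.

\begin{Lem}\label{lloops}
We have $\lambda(\theta_{O,1})=(m_O+1)\zeta_O$ for $O=\{\eta\}$, and $\lambda(s\pa_x)=5x^*+\ka_x\Sigma_x$. In characteristic two, $\lambda(x^*\pa_x)=\ka_x^2\Sigma_x$.
\end{Lem}

\begin{proof}
From $\rho_\ga\rho_\be\equiv0$ and $K\be\ga K\equiv0$ we get $\be\eta^2\ga\equiv2\be\eta\ga K$. Together with Lemma~\ref{lifts}(b) and $x^4x^*\equiv0$, this gives
\begin{equation}\label{Us}
U_{\theta_{O,1}}\equiv(m+1)\be\eta\ga K-c\eta^{m+1},\qquad U_{s\pa_x}\equiv x^3x^*,\qquad U_{x^*\pa_x}\equiv x^2x^*-\ka_xx^3x^*.
\end{equation}

Suppose first that $A$ is not minimal. Both $\be\eta\ga K$ and $x^3x^*$ have the form $\al_1\al_2\al_3M$ with $M=a_1\cdots a_N$. By (H), $N=q_\ga-2\ge4$ in the first case and $N=q_x-1\ge5$ in the second. Write $M=M'M''$ with $M'=a_1a_2$.

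We lift the cyclic derivatives as follows. In the derivatives at $\al_1,a_3,\dots,a_N$, substitute $\al_2\al_3=\nu(\rho_{\al_1}+\al_1^*)$, where $\nu=\nu_{\al_1}$. In those at $\al_3,a_1,a_2$, substitute $\al_1\al_2=(\rho_{\al_3}+\al_3^*)\nu$. Treat the derivatives of $x^2x^*$ at the $a_i$ in the same way.

The new starred terms contain $\al_1^*a_1a_2$ or $a_{N-1}a_N\al_3^*$, and we lift them by Lemma~\ref{lifts}(a). They contribute terms $urv$ to $X=\sum[\al,r'_\al]$ with all arrows in one orbit. We have $|u|+|v|\ge2N$ when $M=K$, and $|u|+|v|\ge2N-2$ when $M=x^*$. So $T$ kills them by Lemma~\ref{Tzero}(b), and we omit them. The other terms telescope along $M$. We shall use
\[T(M''\al_1r_{\al_1}M')=M,\]
which holds because $pM'=0$ for every nontrivial $p$ in the defining sum.

1) Take $\rho'=d(\be\eta\ga K)-c\eta^md\eta$. Its entry at $\eta$ is $\ga K\be-c\eta^m=\eta\rho_\eta-\rho_\be\be$. Therefore
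\[X=[\eta,\eta r_\eta-r_\be\be]-r_\be K\be+\ga Kr_\ga-M''r_\ga\ga M'+M''\be r_\be M'.\]
Choose $\cB$ with $\eta^m\notin\cB$. Then $T(\eta^2r_\eta)=\eta$ and $T(\eta r_\eta\eta)=0$. The last term of $X$ gives $K$, and Lemma~\ref{Tzero}(a) removes the rest. So $\cl(\rho')=\eta+K=\zeta_O$.

2) Let $M=x^*$, and abbreviate $r=r_x$, $\ka=\ka_x$, $s=xM$. Choose $\cB$ to contain $C_x^m$. The definition of $T$ gives
\[T(xrv)=v,\qquad T(sr)=M,\qquad T(srx)=\sum_{px\in\cB}px(px)^\vee=\Sigma_x-s.\]
In $A$ we have $x^2=M+\ka s$ and $\nu=1+\ka x+\ka^2M$. The derivative of $x^3M$ at the middle letter $x$ is $xMx=Mx^2+[\rho_x,x]x$, and we lift $Mx^2$ as before. Thus, for $d(x^3M)$,
\[X=-\nu rs+2sr\nu-Mr\nu x+2xrx^2-x^2rx-rx^3-M''r\nu xM'+M''xrM'.\]
Since $2\ka=0$, we obtain $T(X)=-\ka s+2M+2M-\ka(\Sigma_x-s)+M=5M+\ka\Sigma_x$.

3) In characteristic two, the derivatives of $x^2M$ at its first two letters add up to $[x,\rho_x]$. Hence
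\[X=x^2r+rx^2+Mr\nu+\nu rM+M''r\nu M'+M''\nu rM'.\]
The first, fourth and sixth terms each give $\ka M$, and the others give zero. By \eqref{Us}, $\lambda(x^*\pa_x)=\ka M+\ka(M+\ka\Sigma_x)=\ka^2\Sigma_x$.

4) It remains to treat $s\pa_x$ in the minimal case. Here $\ka=0$, and we can rescale to $c=1$. The paths $x^2y$ and $yx^2$ have the lifts $R=r_xy+yxr_y+yr_xyx$ and $R'=yr_x+r_yxy+xyr_xy$. For $d(x^3yxy)$ these give
\[X=-Rxyx+2xyxR'-yxR'x-xR'xy+xyxR+2xr_xx^2-x^2r_xx-r_xx^3.\]
By Lemma~\ref{Tzero}, only $2sr_x+xyx\,r_xy+2xr_xx^2$ contributes, and $T(X)=5x^*$.
\end{proof}

\begin{Lem}\label{H1}
$HH^1$ is the direct sum of $\mathcal L$ and the space with basis $\theta_{O,j}$, $s\pa_x$ and, in characteristic two, $x^*\pa_x$. Moreover,
\[\dv E=\ell,\qquad\dv\theta_{O,j}=(m_O-j)\zeta_O^j,\qquad\dv(s\pa_x)=x^*,\qquad\dv(x^*\pa_x)=0.\]
\end{Lem}

\begin{proof}
By Lemma~\ref{basis}, the only nonzero pairings of these derivations with the classes of Lemma~\ref{span} are
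\begin{gather*}
(\theta_{O,j},\ph_{O,m_O-j})=(s\pa_x,dx)=(x^*\pa_x,x\,dx)=1,\\
(E,[\mu])=\sum w_\al\mu_\al,\qquad(E,x^3dx)=\varepsilon_x,\qquad(E,x\,dx)=\ka_xw_x.
\end{gather*}
So the stated direct sum embeds in $HH^1$. By the relations in Lemma~\ref{span}, a functional on the span of the $[\mu]$ and the $x^3dx$ determines an element of $\mathcal L$, with $\ell$ its value on $ds$. So this span has dimension at most $\dim\mathcal L$. Also $x\,dx=0$ outside characteristic two. Since $\dim HH^1=\dim HH^2$, the embedding is onto.

The divergences follow from $\fm{a\dv\xi}=(\xi,da)$, $dh_{O,j}=j\ph_{O,j}$ and Lemma~\ref{centre}.
\end{proof}

For $\mu\in Z_1(Q,k)$ put
\[\mu^\sharp=\sum_\al(\mu_\al-\mu_{g^{-1}\al})\big(f^2\al\,\pa_{f^2\al}-\al\,\pa_\al\big).\]
The sum runs over one arrow starting at each vertex, chosen to be a border loop where possible.

\begin{Lem}\label{lpi}
We have $\pi[\mu]=-\mu^\sharp$, and $\pi$ kills the other classes of Lemma~\ref{span}. The form $(\mu^\sharp,[\mu'])$ is the intersection form of the surface, for a suitable orientation, and $\pi^t=-\pi$.
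\end{Lem}

\begin{proof}
The other classes are represented by hyperpotentials, so $\pi$ kills them. For $[\mu]$ we have $\sum\mu_\al[\al^*,\al]=\sum(\mu_{g^{-1}\al}-\mu_\al)\al\al^*$. The coefficients at $\al$ and $\bar\al$ are opposite, because $\mu$ is a cycle. Now \eqref{soc} gives $\pi[\mu]=-\mu^\sharp$.

Through each vertex of $Q$ draw an edge joining the centres of the two adjacent $g$-discs. Push $\mu$ onto these edges. The edge through the source of $\al$ receives multiplicity $\mu_\al-\mu_{g^{-1}\al}$, and $\mu'$ crosses it with multiplicity $\mu'_{f^2\al}-\mu'_\al$. So $(\mu^\sharp,[\mu'])$ is the intersection number, which is alternating. Since $\mu^\sharp$ is diagonal and kills border loops, it pairs to zero with the other classes. Hence $\pi^t=-\pi$.
\end{proof}

\begin{Thm}\label{table}
Let $A$ be a weighted surface algebra satisfying {\rm(H)}, other than a minimal one in characteristic two. For every $n\ge0$ the following hold.

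$0)$ $\Delta(z^ns_i)=nz^{n-1}\big(\sum_{\al:j\to i}e_j-\sum_{\al:i\to j}e_j\big)$, and $\Delta$ kills $z^n$, $z^n\zeta_O^j$ and $z^nx^*$.

$1)$ In degree $4n+1$,
\begin{align*}
\Delta(z^nE)&=(2n+1)\ell\,z^n,&\Delta(z^n\theta_{O,j})&=\big((2n+1)m_O-j\big)z^n\zeta_O^j,\\
\Delta(z^ns\pa_x)&=z^n\big((6n+1)x^*+n\ka_x\Sigma_x\big),&\Delta(z^nx^*\pa_x)&=n\ka_x^2\,z^n\Sigma_x\quad(\operatorname{char}k=2).
\end{align*}

$2)$ $\Delta(z^n[\mu])=(2n+1)z^n\mu^\sharp$, and $\Delta$ kills $z^n\ph_{O,j}$ and all $z^nx^idx$.

$3)$ In degree $4n+3$, with $e=\sum y_ie_i$ and $Cy=0$,
\begin{align*}
\Delta(z^ns)&=(2n+1)z^nds,&\Delta(z^nh_{O,j})&=\big((2n+2)m_O-j\big)z^n\ph_{O,j},\\
\Delta(z^nx)&=(6n+5)z^ndx,&\Delta(z^ne)&=(n+1)z^n\sum_x\ka_x\fm{\Sigma_xe}\,\nu_x\,dx.
\end{align*}
These classes span $HH^*(A)$.
\end{Thm}

\begin{proof}
Insert Lemmas~\ref{lE}--\ref{lpi} into Theorem~\ref{main}. For $3)$, the pairings in the proof of Lemma~\ref{H1} show that $\lambda^ts=ds$, $\lambda^th_{O,j}=(2m_O-j)\ph_{O,j}$ and $\lambda^tx=5\,dx$. The class $\nu_xdx$ pairs to $1$ with $s\pa_x$, to $\ka_x$ with $x^*\pa_x$, and to zero with the other listed derivations. This gives $\lambda^te$.
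\end{proof}

\begin{Prop}\label{Q8}
Let $\operatorname{char}k=2$ and $A=R(2,\ka,\ka')$, so that $\rho_x=x^2+yxy+\ka x^3$ and $\rho_y=y^2+xyx+\ka'y^3$. Put $u=1+xy+yx+(1+\ka\ka')s$. Then $\Delta$ vanishes in even degrees, and
\[\Delta(z^n\xi)=z^n\big(\dv\xi+n\,\xi(u)\big),\qquad\Delta(z^na)=z^n\big(da+(n+1)a\,du\big).\]
\end{Prop}

\begin{proof}
Clearly $\chi=0$. By Lemma~\ref{span}, $HH^2$ is spanned by the seven hyperpotentials $d(xy)$, $x^idx$ and $y^idy$, with $i=0,1,3$. So $\pi=0$. Put
\[\xi_x=(1+\ka x+xy+\ka'x^*+\ka\ka'xx^*)\pa_x+(x+\ka'yx+y^*+\ka'yy^*)\pa_y,\]
and define $\xi_y$ symmetrically. Expanding, and using $xx^*\rho_x\equiv x^3x^*$ and its analogue for $y$, we find
\[U_{\xi_x}\equiv x^2+\ka(xy)^2+\ka^2x^4+\ka'(x^*)^2+(y^*)^2+\ka x^4y+\ka'^2xy^4.\]
Squares have zero differential. Also $x^4y\equiv yx^2x^*\nu_x\equiv0$: the first two terms fall under Lemma~\ref{lifts}(b), and the others contain two disjoint zigzags. Likewise $xy^4\equiv0$. So $\xi_x$ is a derivation of $A$ with $\lambda(\xi_x)=0$.

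The derivations $\xi_x,\xi_y,x^*\xi_x,y^*\xi_y,y^*\xi_x,s\xi_x,s\xi_y$ have a unitriangular pairing matrix with $x^3dx$, $y^3dy$, $x\,dx$, $y\,dy$, $d(xy)$, $dx$, $dy$. Hence $\xi_x$ and $\xi_y$ generate $HH^1$ over $Z$.

We have $\xi_x(s)=x^*$ and $\xi_x(xy+yx)=\ka(xy+yx)+x^*+\ka'y^*$. The values of $\fm{\xi_x(\cdot)}$ on $xy,x,y,s$ are $\ka,\ka\ka',\ka',0$. Therefore
\[\dv\xi_x=\ka(xy+yx)+\ka\ka'x^*+\ka'y^*=\xi_x(u),\]
and similarly for $\xi_y$. Since $\chi=0$, Corollary~\ref{bracket} and the Poisson rule show that $\dv+\lambda$ is $Z$-linear. So $\lambda(\xi)=\dv\xi+\xi(u)$ for all $\xi$, and $\lambda^ta=da+a\,du$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{Cor}
{\rm(a)} Under {\rm(H)}, the rank of $\Delta:HH^2\to HH^1$ is twice the genus of the surface.

{\rm(b)} Let $\operatorname{char}k=2$. Let $A$ be $R(m,\ka_x,\ka_y)$ with $m\ge3$, or Holm's representative of a block with generalized quaternion defect group. Then $[z,-]=0$, the operator $\Delta$ vanishes in even degrees, and
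\[\Delta(z^n\xi)=z^n\dv\xi,\qquad\Delta(z^na)=z^nda.\]

{\rm(c)} Let $\operatorname{char}k=2$ and $A=Q(2\mathcal B)_1^{m_1,m_2}$, with $m_1\ge3$ and $m_2\ge5$ odd and $\ka_x\ne0$. Then $[z,s\pa_x]\ne0$.
\end{Cor}

\begin{proof}
Part (a) follows from Lemma~\ref{lpi} and Proposition~\ref{Q8}.

In (b) the surface is a sphere, and there are as many arrows $i\to j$ as $j\to i$. So $\pi=\chi=0$. Also $\Sigma_x=0$, because either the weights are even or $Q$ has one vertex. Hence $\lambda=\dv$. For $kQ_8$ this equality follows from the proof of Proposition~\ref{Q8}, where $\xi(u)=0$ if $\ka=\ka'=0$.

In (c) the Cartan numbers $4m_1$, $2m_1$ and $m_1+m_2$ are even, so $Z^{\rm pr}=0$. The element $\Sigma_x$ is $s_i$ for the vertex $i$ of $\eta$. Thus $[z,s\pa_x]=\ka_xz\Sigma_x\ne0$.
\end{proof}

For $A=kQ_8$, part (b) and Proposition~\ref{cup} give the main theorem of \cite{IIVZ}. For example, in the notation of that paper, $u_1v_2=(1+xy)x=x$ in $HH^3$, and so $\Delta(u_1v_2)=dx=(1,0)=u_1^2+v_2'$.

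\begin{thebibliography}{99}
\bibitem{AK} M. Armenta, B. Keller, \emph{Derived invariance of the Tamarkin--Tsygan calculus of an algebra}, C. R. Math. Acad. Sci. Paris 357 (2019).
\bibitem{BKL} D. Benson, R. Kessar, M. Linckelmann, \emph{On the BV structure of the Hochschild cohomology of finite group algebras}, arXiv:2005.01694.
\bibitem{Er} K. Erdmann, \emph{Blocks of tame representation type and related algebras}, Lecture Notes in Math. 1428, Springer, 1990.
\bibitem{ES1} K. Erdmann, A. Skowro\'nski, \emph{The stable Calabi--Yau dimension of tame symmetric algebras}, J. Math. Soc. Japan 58 (2006).
\bibitem{ES2} K. Erdmann, A. Skowro\'nski, \emph{Weighted surface algebras}, J. Algebra 505 (2018).
\bibitem{Gen} A. I. Generalov, \emph{Hochschild cohomology of algebras of quaternion type, I: Generalized quaternion groups}, Algebra i Analiz 18 (2006).
\bibitem{GS} A. I. Generalov, A. V. Semenov, \emph{BV-structure on Hochschild cohomology for exceptional local algebras of quaternion type. Case of even parameter}, arXiv:2109.01814.
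\bibitem{Ger} M. Gerstenhaber, \emph{The cohomology structure of an associative ring}, Ann. of Math. 78 (1963).
\bibitem{HI} M. Herschend, O. Iyama, \emph{Selfinjective quivers with potential and 2-representation-finite algebras}, Compos. Math. 147 (2011).
\bibitem{Ho} T. Holm, \emph{Derived equivalence classification of algebras of dihedral, semidihedral, and quaternion type}, J. Algebra 211 (1999).
\bibitem{Iv} A. A. Ivanov, \emph{BV-algebra structure on Hochschild cohomology of local algebras of quaternion type in characteristic 2}, Zap. Nauchn. Sem. POMI 430 (2014).
\bibitem{IIVZ} A. Ivanov, S. O. Ivanov, Y. Volkov, G. Zhou, \emph{On the Hochschild cohomology ring of the quaternion group of order eight in characteristic two}, arXiv:1407.4341.
\bibitem{SI} S. O. Ivanov, \emph{Self-injective algebras of stable Calabi--Yau dimension three}, Zap. Nauchn. Sem. POMI 394 (2011).
\bibitem{La1} S. Ladkani, \emph{2-CY-tilted algebras that are not Jacobian}, arXiv:1403.6814.
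\bibitem{La2} S. Ladkani, \emph{From groups to clusters}, arXiv:1608.00321.
\bibitem{LWZ} Y. Liu, Z. Wang, G. Zhou, \emph{The Batalin--Vilkovisky structure on the Tate--Hochschild cohomology ring of a group algebra}, arXiv:1901.03224.
\bibitem{LZ} Y. Liu, G. Zhou, \emph{Batalin--Vilkovisky structure over the Hochschild cohomology ring of a group algebra}, arXiv:1405.3418.
\bibitem{Ri} G. Rinehart, \emph{Differential forms on general commutative algebras}, Trans. Amer. Math. Soc. 108 (1963).
\bibitem{RW} M. Rivera, Z. Wang, \emph{Singular Hochschild cohomology and algebraic string operations}, arXiv:1703.03899.
\bibitem{Se} A. V. Semenov, \emph{BV-structure on Hochschild cohomology for exceptional local algebras of quaternion type. Case of the small parameter}, arXiv:2204.07736.
\bibitem{SA} M. Su\'arez-\'Alvarez, \emph{A little bit of extra functoriality for Ext and the computation of the Gerstenhaber bracket}, J. Pure Appl. Algebra 221 (2017).
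\bibitem{Tr} T. Tradler, \emph{The Batalin--Vilkovisky algebra on Hochschild cohomology induced by infinity inner products}, Ann. Inst. Fourier 58 (2008).
\bibitem{Wa} Z. Wang, \emph{Gerstenhaber algebra and Deligne's conjecture on Tate--Hochschild cohomology}, arXiv:1801.07990.
\end{thebibliography}

\end{document}
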